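\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large The exact genus of the three-vortex quadrature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{center}
ABSTRACT
\end{center}

For three point vortices with commensurable circulations, time is an abelian
integral. We determine, for every such triple and all signs, the least dimension
$g$ of the abelian integrals to which it can be reduced at general energy. The
answer is an explicit arithmetic function of the circulations. The integral
belongs to a $g$-dimensional Prym or Jacobi variety whose monodromy, as the energy
varies, is Zariski dense in $Sp(2g)$.

\vspace{1cm}

{\bf 1}. The squared sides $M_1,M_2,M_3$ of a triangle of point vortices with
nonzero circulations $\Gamma_i$ obey \cite{Gr,Ma}
\begin{equation}
\frac{dM_i}{d\tau}=\Gamma_iM_i(M_j-M_k),\qquad
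dt=\frac{M_1M_2M_3}{y}\,d\tau .                                \label{eq}
\end{equation}
Here $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, $t$ is the physical time, and
$y$ is four times the oriented area, so that
$$y^2=Q:=2(M_1M_2+M_2M_3+M_3M_1)-M_1^2-M_2^2-M_3^2 .$$
Makhaldiani \cite{Ma} wrote (\ref{eq}) as a Nambu system with Hamiltonians
$L=\sum M_i/\Gamma_i$ and $\sum\Gamma_i^{-1}\ln M_i$. He reduced it to a
quadrature and listed some ratios of circulations for which the integrand can be
written in radicals.

Gr\"obli \cite{Gr} had already obtained quadratures, noted that they are algebraic
for commensurable circulations, and studied the ratios $(1,1,-1)$, $(1,1,1)$ and
$(2,1,-1)$. Conte and de Seze \cite{CS} expressed the period as an integral for
arbitrary circulations and made it elliptic in special cases; for the phase
portraits and the symplectic reduction see also \cite{Ar,BL,GS}. The genus of the
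orbit does not tell how far such a reduction can go. For identical vortices the
orbit has genus 4, yet the period is elliptic \cite{CS}. We find the limit of
reduction for all commensurable circulations.

Rescale time and relabel so that $n_i=1/\Gamma_i$ are coprime integers with
$n_1,n_2>0$. When $n_3<0$ we write $n_3=-r$. Put $N=n_1+n_2+n_3$ and $n_0=-N$. Put
$M_0=L/N$ if $N\ne0$, and $M_0=L$ if $N=0$. We consider motions with $L\neq0$,
scaled to $M_0=1$. They lie on the plane curves
$$C_c:\quad f:=M_0^{n_0}M_1^{n_1}M_2^{n_2}M_3^{n_3}=c .$$
Let $X_c$ be the compact Riemann surface of the double cover $y^2=Q$ of $C_c$. We
call the level $c$ {\it solvable in dimension $h$} if, on some finite cover of
$X_c$,
\begin{equation}
dt=dv+\sum_l a_l\,\frac{du_l}{u_l}+\sum_l\varphi_l^*\xi_l .        \label{red}
\end{equation}
Here $v,u_l$ are meromorphic functions, $a_l$ are constants, $\varphi_l$ are maps
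to abelian varieties of dimension at most $h$, and $\xi_l$ are closed meromorphic
1-forms. This allows all algebraic substitutions and any number of abelian
integrals, of all three kinds, of genus at most $h$.

With $i,j$ running over $0,1,2,3$, define
$$d=\frac12\sum_j|n_j|,\qquad b=\sum_{n_i\ge0>n_j}\gcd(n_i,n_j),$$
\begin{equation}
g=\begin{cases}
(3d-b)/2&\text{if the circulations are distinct,}\\
d-1&\text{if exactly two are equal,}\\
1&\text{if all three are equal.}
\end{cases}                                                        \label{g}
\end{equation}
The map $y\mapsto-y$ and the permutations of vortices with equal circulations
generate a finite group, which multiplies $dt$ by a character $\chi$. Let $V$ be
the local system formed by the $\chi$-parts of $H^1(X_c,{\mathbb C})$. Let $P_c$ be
the corresponding part of the Jacobian.

\medskip\noindent
{\bf Theorem.} {\it For all commensurable nonzero circulations:

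{\rm(a)} $P_c$ has dimension $g$, and the monodromy group of $V$ is Zariski dense in
$Sp(2g,{\mathbb C})$.

{\rm(b)} Every nonsingular level is solvable in dimension $g$, and at most
countably many levels are solvable in dimension $g-1$.}
\medskip

The cohomology of the base curves $C_c$ is hypergeometric \cite{CG,AG}, and such
monodromy is known \cite{BH}. From \cite{BH,Ka} we take the plan of proving
irreducibility, then primitivity, and then using a transvection. The function
$\sigma$ below is a form of the zigzag count of \cite{CG}. The new difficulty is
that $X_c$ degenerates at up to four relative equilibria, whose levels may
coincide.

\medskip
{\bf 2}. We first compute $\dim P_c$. Let $\Delta$ be the image of the simplex
$\{k_j\ge0,\ \sum k_j=1\}$ in ${\mathbb R}^4/{\mathbb R}n$, with the lattice
${\mathbb Z}^4/{\mathbb Z}n$. This is the Newton polygon of $C_c$, regarded as a
hyperplane section of the torus $f=c$ in ${\mathbb P}^3$. It has area $d/2$ and $b$
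boundary lattice points. Hence the general $C_c$ has genus $1+(d-b)/2$ \cite{Kh}.

The base points of the plane curves $C_c$ are $M_i=M_j=0$ with $n_in_j<0$. The
conic $Q=0$ contains one of them only if two circulations are opposite, and then
$Q$ vanishes simply on each branch. This local picture is the same for all
$c\in{\mathbb C}^*$. So $X_c$ degenerates only at critical points of $f$ on the
surface $y^2=Q$.

The cover $X_c\to C_c$ has $2d$ branch points, so its Prym variety has dimension
$(3d-b)/2$. Its holomorphic forms are spanned by
\begin{equation}
M^k\frac{d\tau}{y},\qquad k\in{\mathbb Z}^4,\quad \sum k_j=2,\quad
k+sn>0\ \text{ for some }s\in{\mathbb R}.                         \label{span}
\end{equation}
Indeed, these $k$ represent the interior lattice points of $2\Delta$. They give
all sections of $K(2\Delta)$ on the toric surface. Those sections restrict onto
$H^0(C_c,K_{C_c}(1))$, because $H^1(K(\Delta))=0$.

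If $(n_1,n_2,n_3)=(p,p,q)$ with $p\ne q$, put $M_3=v^p$ and
$M_1M_2=c^{1/p}v^{-q}$. Then $\Sigma=M_1+M_2=(L-qv^p)/p$, and $V$ is $H^1$ of the
curve
$$w^2=(\Sigma^2-4c^{1/p}v^{-q})\,(4c^{1/p}v^{-q}-(\Sigma-v^p)^2),
\qquad w=(M_1-M_2)y .$$
It has $2d$ branch points and genus $d-1$. For identical vortices take
$w=y\prod_{i<j}(M_i-M_j)$. Then $w^2$ is a quartic in $\sum_{i<j} M_iM_j$, and the
genus is 1. Thus $\dim P_c=g$ in all cases.

\medskip
{\bf 3}. For real $s$, let $H_s$ be the space of holomorphic sections $\psi$ of the
Hodge bundle $V^{1,0}$ with
$$\|\psi\|_s^2=\int_{{\mathbb C}^*}|c|^{2s-2}
\Big(\int_{X_c}|\psi\wedge\bar\psi|\Big)d^2c<\infty .$$
Let $\alpha_j(s)\in(0,1]$ be congruent to $sn_j$ modulo 1. Put
$k(s)=\alpha(s)-sn\in{\mathbb Z}^4$ and $\sigma(s)=\sum_{j=0}^3\alpha_j(s)$. Then
\begin{equation}
H_s=\{\lambda(M)\,M^{k(s)}d\tau/y:\ \deg\lambda=2-\sigma(s)\},       \label{Hs}
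\end{equation}
where $\lambda$ is a homogeneous polynomial, symmetric in equal vortices.

To see this, write
$$\psi\wedge d\ln f=\phi\,
\frac{\sum M_i\,dM_j\wedge dM_k}{M_0M_1M_2M_3\,y},$$
with $\phi(M)$ homogeneous of degree 2. By Fubini's theorem, $\|\psi\|_s$ is
proportional to the $L^2$ norm of $|f|^s$ times this 2-form. If it is finite, then
$\phi$ is holomorphic off the four lines $M_j=0$ and has order greater than $-sn_j$
along them. So $\phi=\lambda M^{k(s)}$.

Conversely, these orders suffice at normal crossings on the quadric $y^2=Q$. This
includes a point where a line touches the conic, since there $M_j=\zeta\zeta'$ in
local coordinates. The only other possibility is that, say, $n_2=-n_3$ and three
smooth curves meet transversally over $M_0=M_1=0$. The extra condition there is
$2\alpha_1+\alpha_0>1$. It holds because $n_0=-n_1$ gives $\alpha_0+\alpha_1\ge1$.
This proves (\ref{Hs}).

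By (\ref{span}), symmetrized if necessary, {\it the spaces $H_s$ together span the
general fibre of $V^{1,0}$.}

\medskip
{\bf 4}. We turn to the critical points of $f$ with $f\ne0,\infty$. On the conic
write $M_i=\ell_i^2$, with $\ell_1+\ell_2+\ell_3=0$. If $N=0$, the only critical
point is $\ell_i\propto n_i$, and it is nondegenerate.

If $N\ne0$, there are two nondegenerate critical points over the equilateral
triangle $E=(1,1,1)$, where $f=1$. The others are {\it collinear}. With $M_0=1$
they are the solutions of
\begin{equation}
\ell_i-1/\ell_i=\theta\,\Gamma_i,\qquad \textstyle\sum\ell_i=0 .   \label{crit}
\end{equation}
Here $\theta\ne0$, since three numbers $\pm1$ cannot sum to zero. The ratio
$x=\ell_1/\ell_2$ satisfies
\begin{equation}
(\Gamma_1+\Gamma_3)x^3+(2\Gamma_1+\Gamma_3)x^2
-(2\Gamma_2+\Gamma_3)x-(\Gamma_2+\Gamma_3)=0 .                     \label{cub}
\end{equation}
On the plane, $df\ne0$ at these points. So a root of multiplicity $l$ is a
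singularity $f-c_0=\xi^{l+1}+\eta^2$ on the quadric, with $\eta=0$ the conic.

\medskip\noindent
{\bf Lemma.} {\it Let $N\ne0$.

{\rm(i)} No collinear critical point has $f=1$, unless $(n_1,n_2,n_3)=(3,3,-2)$.

{\rm(ii)} If the $\Gamma_i$ are distinct and $\sum_{i<j}\Gamma_i\Gamma_j>0$, there
are three collinear critical points, and their levels are distinct.}
\medskip

For (i), suppose that $f=1$ and put $Y_i=|\ell_i|^2$. If $x$ is real, then $M_0=1$
makes the $\ell_i$ all real or all imaginary. So there are three cases.

{\it Let $x$ be nonreal.} Equation (\ref{crit}) and its conjugate give
$n_i(Y_i-1/Y_i)\ell_i=Y_i\theta+\bar\theta$. Multiplying by $Y_j-Y_k$ and summing
gives a real linear relation among the $\ell_i$. It must be a multiple of
$\sum\ell_i=0$, so
$$D=n_i(Y_i-1/Y_i)(Y_j-Y_k)$$
does not depend on $i$. If $D\ne0$, then
$$\ln|f|=D\sum_i\frac{h_i}{Y_j-Y_k},\qquad h_i=h(Y_i),\quad
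h(Y)=\frac{\ln Y}{Y-1/Y}>0 .$$
Relabel for the moment so that $Y_1>Y_2>Y_3$. The function $Yh$ increases and
$h/Y$ decreases. With the triangle inequality this gives
$$\sqrt{h_1}+\sqrt{h_3}\ge\sqrt{h_2}\,(|\ell_2|+|\ell_3|)/|\ell_1|>\sqrt{h_2}.$$
By the Cauchy--Schwarz inequality, as in Schur's inequality,
$$\frac{h_1}{Y_2-Y_3}+\frac{h_3}{Y_1-Y_2}>\frac{h_2}{Y_1-Y_3}.$$
So $|f|\ne1$, a contradiction.

If $D=0$, then two of the $Y_i$ equal 1 or all three are equal. In both cases
$|f|=1$ forces $Y_1=Y_2=Y_3=1$. Then $M$ is a multiple of $(1,\omega,\omega^2)$,
with $\omega$ a primitive cube root of unity. The multiplier lies in
${\mathbb Q}(\omega)$ because $M_0=1$, and is a root of unity because $f=1$. Now
$n_i^2(M_i-2+1/M_i)=\theta^2\ne0$ gives $M=(-\omega,-\omega^2,-1)$ and
$(|n_i|)=(2,2,1)$, up to order. Hence $f^3=-1$, again a contradiction.

{\it Let the $\ell_i$ be real.} Then $\ln f=\theta\sum\ell_i\ln Y_i/(Y_i-1)$. The
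function $\ln Y/(Y-1)$ is strictly decreasing, and the two $\ell_i$ of smaller
modulus have the same sign. Since $\sum\ell_i=0$, we get $\ln f\ne0$.

{\it Let $\ell_i=\sqrt{-1}\,\rho_i$ with $\rho_i$ real.} Then
$n_i\propto\rho_i/(1+\rho_i^2)$. So $n_3=-r<0$ and $x>0$. Also $N>0$, because
$\rho/(1+\rho^2)$ is strictly subadditive. On the conic
$$f(x)=x^{2n_1}(x+1)^{-2r}\big(N/L(x)\big)^N,\qquad
L(x)=n_1x^2+n_2-r(x+1)^2 .$$
Our point lies in the interval $I=\{x>0:L(x)<0\}$. We have $1\in I$ exactly when
$N<3r$, and then
\begin{equation}
|f(1)|=4^{-r}\big(N/(3r-N)\big)^N .                                \label{f1}
\end{equation}
This is less than, equal to or greater than 1 as $N$ is less than, equal to or
greater than $2r$. If $x=1$, then (\ref{cub}) gives $n_1=n_2$ and (\ref{f1}) gives
$N=2r$. This is the stated exception.

Suppose that $x$ is irrational. A Galois conjugate $x'\ne x$ is also critical with
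$f=1$, so it lies in $I$ by the two previous cases. By Rolle's theorem the third
root of (\ref{cub}) lies between $x$ and $x'$. The coefficients of (\ref{cub})
therefore alternate in sign, which gives $r<n_1,n_2$. So both ends of $I$ are poles
of $f$, and $\min_I|f|=1$. But the elementary symmetric functions of three positive
roots satisfy $e_1e_2>e_3$. For (\ref{cub}) this says $N<2r$, so $|f(1)|<1$, a
contradiction.

Suppose finally that $x=u/v\ne1$ in lowest terms. By symmetry take $u>v>0$, and put
$w=u+v$. Then $M=-(u^2,v^2,w^2)/\mu$ with a rational $\mu>0$, and
$$\mu^N=u^{2n_1}v^{2n_2}w^{-2r},\qquad
\frac{n_1}N=\frac{(v^2+\mu)(w^2+\mu)}{vw\,(u^2+uv+v^2+3\mu)} .$$
For each prime $p\mid w$ the first equation gives ${\rm ord}_p\,\mu<0$. The second
then gives ${\rm ord}_p(n_1/N)\le-1-{\rm ord}_p\,w$. So $n_1/N$ has denominator at
least $2w$. For a prime $q\mid u$, the number
$2(n_1/N)\,{\rm ord}_q\,u={\rm ord}_q\,\mu$ is an integer. Hence
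${\rm ord}_q\,u\ge w>u$, which is absurd. This proves (i).

For (ii) put $R_i=(1+\theta^2\Gamma_i^2/4)^{1/2}$. Fix $k$ and solve the first
equations of (\ref{crit}) by $\ell_k=\theta\Gamma_k/2+R_k$ and
$\ell_i=\theta\Gamma_i/2-R_i$ for $i\ne k$. The sum of these three numbers is
$$G_k(\theta)=2R_k+\sum_i(\theta\Gamma_i/2-R_i),\qquad G_k(0)=-1 .$$
It is positive for large $\theta$. Indeed, if all $\Gamma_i>0$, then
$G_k\sim\Gamma_k\theta$. Otherwise $r>n_1+n_2$; then
$G_k\sim(\Gamma_k+\Gamma_3)\theta$ for $k=1,2$, and $G_3\sim(r-n_1-n_2)/\theta$.
Since (\ref{cub}) has at most three roots, each $G_k$ has exactly one positive zero.

The $\theta$-derivative of $\sum n_i(\ln\ell_i^2-\ell_i^2+1)+2\theta\sum\ell_i$ is
$2G_k$. So at the $k$-th critical point
$$\ln f=2\min_{T\ge0}\int_0^TG_k\,d\theta .$$
For $\theta>0$ the $G_k$ are strictly ordered like the $|\Gamma_k|$, which are
distinct. This proves (ii).

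\medskip
{\bf 5}. We also need the periods over a vanishing cycle $\delta_E$ at $E$, for
$N\ne0$. For $m\in{\mathbb R}^3$ let $J_m(z)$ be the formal Laplace expansion at
$E$, as $z\to\infty$, of
$$\int_{M_0=1} f^z\,M_1^{m_1}M_2^{m_2}M_3^{m_3}\,
\frac{dM_1\,dM_2}{M_1M_2M_3\,y}.$$
It is, up to a constant, the termwise Laplace transform in $\ln c$ of
$\oint_{\delta_E}M^md\tau/y$. So a linear relation with constant coefficients among
these periods also holds among the $J_m$.

Consider the Stirling series
$$S(a,\mu)=\int x^{a+\mu-1}e^{-a(x-1)}dx=\sqrt{2\pi/a}\,
\Big(1+\frac{\kappa(\mu)}{2a}+\dots\Big),$$
where $\kappa(\mu)=\mu^2-\mu+\frac16$. It satisfies
$S(a,\mu+1)=(1+\mu/a)S(a,\mu)$. Put $|m|=\sum m_i$, $\epsilon_i=\Gamma_i/z$ and
$F=(Q/3)^{-1/2}$. Integrate also over the scale $M_0$, with the weight
$e^{-z(L-N)}$, and expand $F$ in its Taylor series. The three variables then
separate:
$$J_m\,S(zN,|m|-1)={\rm const}\cdot U_m\prod_iS(zn_i,m_i),$$
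$$U_m=\prod_ie^{-\partial_i}(1-\epsilon_i\partial_i)^{-zn_i-m_i}F\,\Big|_E .$$
This is an identity of formal Gaussian integrals, so the signs of the $n_i$ do not
matter. For $i\ne j$ the derivatives of $F$ at $E$ are
$$F_i=-\tfrac13,\quad F_{ii}=\tfrac23,\quad F_{ij}=0,\quad
F_{iii}=-\tfrac{14}9,\quad F_{iij}=-\tfrac29 .$$
Hence, with $e_i$ now the unit vectors,
$$U_m=1+\tfrac13\sum_j\epsilon_j(1-m_j)+O(z^{-2}),$$
$$U_{m+e_i}-U_m=-\tfrac13\epsilon_i+\tfrac23m_i\epsilon_i^2
-\tfrac19\epsilon_i\sum_j\epsilon_j+O(z^{-3}).$$
Up to a factor independent of $i$, the series $J_{m+e_i}$ equals
$(1+m_i\epsilon_i)U_{m+e_i}/U_m=1+A_i/(3z)+B_i/(9z^2)+\dots$, where
$$A_i=\Gamma_i(3m_i-1),\qquad
B_i=\Gamma_i\Big(3\Gamma_im_i-\sum_j\Gamma_jm_j\Big).$$
So if the period of $(\sum\lambda_iM_i)M^md\tau/y$ over $\delta_E$ vanishes
identically, then
\begin{equation}
\sum\lambda_i=\sum\lambda_iA_i=\sum\lambda_iB_i=0 .                 \label{AB}
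\end{equation}
We also have $J_m={\rm const}\cdot z^{-1}(1+\beta(m)/z+\dots)$, with
\begin{equation}
\beta(m)=\sum_i\Big(\frac{\kappa(m_i)}{2n_i}+\frac{1-m_i}{3n_i}\Big)
-\frac{\kappa(|m|-1)}{2N}.                                          \label{beta}
\end{equation}

\medskip
{\bf 6}. We now prove that $V$ is irreducible. By Deligne \cite[1.13]{De1}, a
polarized variation of Hodge structure on a smooth algebraic curve is an orthogonal
sum of complex subvariations with irreducible monodromy.

Let $\delta=\delta_E$, with two exceptions. If $N=0$, let $\delta$ vanish at the
only critical point. If $(n_i)=(3,3,-2)$, let $\delta$ vanish at one of the two
points $M=(\pm\sqrt{-1},\mp\sqrt{-1},-2)$, where $f=1/4$. By Lemma (i), in each case
the critical points on the level of $\delta$ form one orbit of the symmetry group.
A {\it monomial form} $M^kd\tau/y$ has a nonzero period over the vanishing cycle of
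any nondegenerate critical point. So by the Picard--Lefschetz formula the monodromy
$T$ around this level is a nontrivial transvection of $V$.

Exactly one irreducible summand $W$ has $T\ne1$. Let $W'$ be the sum of the others;
its periods over $\delta$ vanish. We must show that $W'=0$.

The projection onto $W$ is flat, preserves $V^{1,0}$ and does not increase the
Hodge norm. It therefore preserves every $H_s$. In particular, {\it if $H_s$ is
spanned by one monomial form, then $H_s\subset W$.} This applies whenever
$\sigma(s)=2$.

Both $W$ and $W'$ are stable under complex conjugation. So a nonzero $W'$ has a
nonzero $(1,0)$-part, and by Section 3 it contains a nonzero element of some $H_s$.
Hence each of the following conditions implies $W'=0$:

(A) $H_s\cap W'=0$ for every $s$.

(B) At each critical level, no combination of vanishing cycles that is nonzero on
$V$ annihilates $W$.

For (A) this is clear. For (B), let a cycle annihilate $W$. Its variation around a
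critical level is a combination of vanishing cycles and also annihilates $W$, so it
is zero on $V$. Thus $W'$ extends to a local system on ${\mathbb C}^*$, and is a sum
of unitary local systems of rank one. These have no nonzero sections of finite norm,
since $\int|\phi|^2|c|^{a}d^2c=\infty$ for every real $a$ and every holomorphic
$\phi\ne0$ on ${\mathbb C}^*$.

In the case $(3,3,-2)$ the periods of $W'$ over $\delta_E$ vanish too. The level
$f=1$ contains $E$ and $(-2,-2,-8)$. The forms $M_3d\tau/y$ and $M_1M_2d\tau/y$ span
$H_s$ for small $s>0$ and $s<0$ respectively, so they lie in $W$. The ratio
$M_1M_2/M_3$ takes the values $1$ and $-\frac12$ at the two points. So the two
vanishing cycles are independent on $W$, and the monodromy at $c=1$ is trivial on
$W'$. The Picard--Lefschetz formula gives the claim. Thus (\ref{AB}) applies to $W'$
whenever $N\ne0$.

There are four cases.

{\it Case 1: $N=0$, or two circulations are opposite, or all are equal.} In the
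first two situations $\sigma\ge2$ always. In the third, the only symmetric linear
form is $M_0$. So every nonzero $H_s$ is spanned by a monomial form, and (A) holds.

{\it Case 2: $\Gamma_1=\Gamma_2\ne\Gamma_3$ and $N\ne0$.} Let $\sigma(s)=1$ and
$m=(k_1,k_2,k_3)(s)$, so that $m_1=m_2$. By (\ref{AB}), a nonzero element of
$H_s\cap W'$ has $\lambda\propto(1,1,-2)$, $A_1=A_3$ and $B_1=B_3$. But $A_1=A_3$
implies
$$B_1-B_3=\tfrac13(\Gamma_1-\Gamma_3)(\Gamma_1+2\Gamma_3),$$
which is not zero because $N\ne0$. So (A) holds.

{\it Case 3: the circulations are distinct and $\sum_{i<j}\Gamma_i\Gamma_j>0$.}
Three of the four $n_j$ have the same sign, and $\sigma=2$ just beyond $s=1/d$. So
$W$ contains a monomial form. By the Lemma each critical level has, up to symmetry,
one vanishing cycle. Hence (B) holds.

{\it Case 4: all remaining triples.} We may assume $n_1>n_2>0>n_3=-r$, with $N>0$
and $r\ne n_1,n_2$. Take $s$ slightly greater than the number $s_0$ below. Then
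$\sigma(s)=1$. The table gives $m=(k_1,k_2,k_3)(s)$ and the determinant of the
system (\ref{AB}):
$$\begin{array}{c|c|c|c}
 &s_0&m&\det(1,A_i,B_i)\\ \hline
r<n_2&-1/n_1&(1,1,0)&6\Gamma_1\Gamma_2(\Gamma_2-\Gamma_1)\\
n_2<r<n_1&1/n_1&(-1,0,1)&6\Gamma_1(\Gamma_3^2-\Gamma_1\Gamma_2)\\
r>n_1&-1/n_1&(1,1,-1)&6(\Gamma_2-\Gamma_1)\sum_{i<j}\Gamma_i\Gamma_j
\end{array}$$
So $H_s\subset W$, except possibly when $r^2=n_1n_2$.

In that event $r<N<n_1$. Identify the elements of $H_s$ with linear forms
$\lambda$. The element $M_0$ spans $H_{s'}$ for $s'$ slightly greater than $1/N$, so
it lies in $W$. Let $s\downarrow s_0$. Then $\alpha_1\to0$, while the other
$\alpha_j$ have positive limits. Near the point $P=(0:1:1)$ the density of
$\|\lambda\|_s^2$ is comparable to $|\zeta\zeta'|^{2\alpha_1-2}|\lambda|^2$, and the
two components of $M_1=0$ meet only there. So $\|\lambda\|_s^2$ has order
$\alpha_1^{-2}$ if $\lambda(P)\ne0$, and is $O(\alpha_1^{-1})$ otherwise.

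Since $M_0(P)\ne0$, an element $\lambda\in W'$ can be written as $aM_0+\lambda'$
with $\lambda'(P)=0$. It is orthogonal to $M_0$, so $\|aM_0\|_s\le\|\lambda'\|_s$,
and therefore $a=0$. If $\lambda\ne0$, then (\ref{AB}) gives
$\lambda\propto(0,1,-1)$, $A_2=A_3$ and $B_2=B_3$. But $A_2=A_3$ means
$\Gamma_2=-2\Gamma_3$, and then $B_2-B_3=-3\Gamma_1\Gamma_3\ne0$. So $H_s\subset W$
here too.

It remains to deduce (B). It holds on the level of $E$. At a collinear point
$f-c_0=\xi^{l+1}+\eta^2$, the forms $\xi^jd\xi/\eta$ with $0\le j<l$ are a basis of
the vanishing cohomology. Their periods over vanishing cycles are multiples of
$(c-c_0)^{(j+1)/(l+1)-1/2}$. Terms divisible by $\xi^l$ or $\eta^2$ contribute only
$O(|c-c_0|^{1/2})$.

Linear forms $\lambda$ restrict to all binary quadratic forms on the conic, and
$\sum l\le3$. So an element of $H_s$ can have any one of these leading forms at one
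collinear point and none at the others. A combination of vanishing cycles that
annihilates $H_s$ is therefore zero. Thus (B) holds, and $V$ is irreducible.

\medskip
{\bf 7}. Next we show that $V$ stays irreducible under every normal subgroup of
finite index in the monodromy group. Such a subgroup contains a power of the
transvection $T$. By Clifford's theorem it splits $V$ into pairwise nonisomorphic
irreducible parts $V_1,\dots,V_\nu$. These have equal dimension, at least 2, and are
permuted transitively. Suppose $\nu>1$, so that $g>1$.

The eigenvalues of a singularity $\xi^{l+1}+\eta^2$ are $-\varepsilon$, where
$\varepsilon^{l+1}=1$ and $\varepsilon\ne1$. Since $\sum l\le3$, the monodromy at a
critical level has at most two eigenvalues other than 1, and $-1$ is not among them.
An operator that permutes the $V_a$ nontrivially has either the eigenvalue $-1$ or
at least four eigenvalues other than 1. So these local monodromies fix every $V_a$,
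and a loop around $c=0$ permutes them cyclically.

Number the $V_a$ in this cyclic order, and let $\pi_a$ be the projections. For a
suitable primitive $\nu$-th root of unity $\varepsilon$, the operator
$$\Phi=c^{1/\nu}\sum_a\varepsilon^a\pi_a$$
is single valued. By Deligne's theorem on a finite cover, it preserves $V^{1,0}$ and
multiplies the Hodge norm by $|c|^{1/\nu}$. So $\Phi H_{s+1/\nu}=H_s$.

By (\ref{Hs}), $\dim H_s$ determines $\sigma(s)$ for almost all $s$. Hence $\sigma$
has period $1/\nu$ almost everywhere. Its Fourier coefficient at a frequency $q>0$
is a nonzero multiple of $\sum_{n_j\mid q}n_j$. Take for $q$ the least $|n_j|$ not
divisible by $\nu$. Only terms with $|n_j|=q$ occur in this sum, and they must
cancel. After relabelling, $n_2=-n_3$ and $n_0=-n_1$.

In this case $H_s=0$ exactly when $sn_1$ or $sn_2$ is an integer. Since
$H_{1/\nu}\cong H_0=0$, the number $\nu$ divides one, and so exactly one, of
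$n_1,n_2$. For general $s$, the operator $\Phi$ sends the monomial form spanning
$H_{s+1/\nu}$ to a constant multiple of the one spanning $H_s$. It multiplies periods
over $\delta_E$ by ${\rm const}\cdot c^{1/\nu}$, because $\delta_E$ annihilates all
the $V_a$ but one. So the series $J_m$ with $m=(\alpha_1,\alpha_2,\alpha_3)$, taken
at $s$ and at $s+1/\nu$, are proportional. Here $\alpha_3=1-\alpha_2$, and
(\ref{beta}) reduces to
$$\beta={\rm const}-\tfrac13(\alpha_1/n_1+2\alpha_2/n_2).$$
The shift by $1/\nu$ changes exactly one of $\alpha_1,\alpha_2$, so it changes
$\beta$. This contradiction gives $\nu=1$.

The Lie algebra of the Zariski closure of the monodromy group is thus an irreducible
subalgebra of $sp(V)$. In particular it is semisimple. An irreducible semisimple Lie
algebra normalized by a transvection is $sl(V)$ or $sp(V)$ \cite[Theorem 1.5]{Ka}.
This proves part (a) of the Theorem.

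\medskip
{\bf 8}. For part (b), let $\varphi:X_c\to P_c$ be the Abel map followed by an
integer multiple of the $\chi$-projector. It identifies $H^1(P_c)$ with $V$, and maps
${\rm Pic}^0(P_c)$ onto the $\chi$-part of ${\rm Pic}^0(X_c)$ up to isogeny. So the
residues of $dt$ can be removed by terms $a\,du/u$ and pullbacks of logarithmic forms
on $P_c$. These can be chosen of type $\chi$ by averaging. What remains is the pullback
of a closed form of the second kind plus an exact form. This gives (\ref{red}) with
$h=g$.

For $c$ outside a countable set, a subgroup of finite index in the monodromy group
lies in the Mumford--Tate group \cite[Proposition 7.5]{De2}. It then preserves every
Hodge substructure, so $P_c$ is simple by (a).

Suppose that (\ref{red}) holds for such a $c$ with $h<g$. Remove from the covering
curve the preimages of all the polar sets, and consider the mixed Hodge structure on
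its $H^1$. The right side of (\ref{red}) has its class in a substructure ${\cal M}$,
generated by the $du_l/u_l$ and by $H^1$ of open subsets of the abelian varieties.
The simple factors of its weight one part have rank at most $2h$. The class of $dt$
also lies in the substructure ${\cal U}$ coming from the $\chi$-part of $H^1$ of $X_c$
minus the poles of $dt$. The weight one part of ${\cal U}$ is simple of rank $2g$.

So ${\cal M}\cap{\cal U}$ has no part of weight one, and the residue map is injective
on it. Since this space is defined over ${\mathbb Q}$, every period of $dt$ is
$2\pi\sqrt{-1}$ times a rational combination of its residues.

Now choose a cycle $\gamma$, away from the poles, whose class in $V^*$ is moved by
$T$. If the above held for uncountably many $c$, one such relation for
$\oint_\gamma dt$ would hold identically. The residues are algebraic in $c$, so
$\oint_\gamma dt$ would be algebraic. But $dt$ is a monomial form, so
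$\oint_\delta dt\ne0$, and $\oint_\gamma dt$ has a logarithmic branch point. This
completes the proof.

\medskip
{\bf 9}. Formula (\ref{g}) gives, for example,
$$\begin{array}{c|ccccc}
\Gamma&(2,1,-1)&(1,1,-2)&(1,1,2)&(2,3,6)&(1,2,3)\\ \hline
g&2&3&4&6&15
\end{array}$$
Thus Gr\"obli's third case requires genus 2, and the circulations $(1,2,3)$ require
dimension 15.

Except for identical vortices we have $g\ge d-1$. So abelian integrals of bounded
genus solve the problem for only finitely many rational ratios, and (\ref{g}) lists
them. Up to order and a common factor, $g=1$ for $(1,1,1)$, $(1,1,-1)$ and
$(2,2,-1)$. Likewise $g=2$ for $(2,1,-1)$, $(2,1,-2)$, $(3,3,-1)$ and $(6,3,-2)$. All
other ratios have $g\ge3$. We have not determined which nonsingular levels, if any,
belong to the exceptional set in part (b).

\end{document}
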